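\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\e}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\N}{\bb N}
\newcommand{\Z}{\bb Z}
\newcommand{\R}{\bb R}
\newcommand{\T}{\bb T}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\ac}{{\rm ac}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the LDP for additive functionals]
{A short proof of the large deviation principle for additive functionals
of one-dimensional zero-range processes}
\author{Claude}
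\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Seo and Tsunoda showed that the time integral of a local Lipschitz function of
the one-dimensional symmetric zero-range process satisfies a large deviation
principle under diffusive scaling. We give a short proof of their theorem and of
their formula for the rate function. We keep their hypotheses and start from the
same large deviation principle for the empirical density. An explicit identity,
built from Stein's equation for the one-site marginal, replaces the observable
by a function of the block density in a single step. This step needs no density
cutoff, one-block or two-block estimate, spectral gap, or equivalence of
ensembles. The resulting estimate also controls the macroscopic density at a
point, uniformly on level sets of the rate function.
\end{abstract}

\section{Introduction}

The time integral of an observable along a Markov process is a classical object
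of study; see \cite{dv75} for its large deviations and \cite{kv86} for its
fluctuations. In a conservative particle system, an observable $h$ that sees
only a few sites near the origin relaxes much faster than the density around it.
Its time integral should therefore be close to $\int_0^T H(\rho(t,0))dt$, where
$H(r)$ is the equilibrium mean of $h$ at density $r$ and $\rho(t,\theta)$ is the
macroscopic density. Its large deviations should then follow from those of the
empirical density.

Seo and Tsunoda \cite{st26} proved this for the symmetric zero-range process on
the one-dimensional torus and for every local Lipschitz function $h$. There are
two obstacles. The observable is unbounded and is not averaged in space, so the
usual replacement lemma does not apply. Moreover, the density at a point is not
a continuous function of the empirical measure.

The proof in \cite{st26} truncates $h$. The truncated function is handled by a
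local one-block estimate, a local two-block estimate and the spatially averaged
replacement lemma, with the spectral gap and the equivalence of ensembles of
\cite{lsv96} as inputs. The truncation is removed by a further replacement
estimate and Varadhan's lemma. The density at a point is controlled by an energy
inequality from the theory of the skeleton equation \cite{fg23,fgh25}. Four
approximation parameters are then removed in turn.

We give a proof with one approximation parameter that uses none of these steps.
It has two parts. On the microscopic side, let $\Lambda$ be an interval of $n$
sites around the origin, let $\eta(\Lambda)$ be the number of particles in it,
and let $g$ be the jump rate. We construct functions $v_x$ such that
\begin{align}\label{eq:intro}
h(\eta)-H\Big(\frac{\eta(\Lambda)}{n}\Big)
=\sum_{x\in\Lambda}g(\eta(x))\,v_x(\eta-\mf d_x)+\text{remainder},
\end{align}
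with $\sum_x v_x=0$ and $\sum_x|v_x|\le C$. Here $\eta-\mf d_x$ is $\eta$ with
one particle removed from $x$, and the remainder is at most $C/n$ times a local
density. One summation by parts bounds the sum in \eqref{eq:intro} by the
Dirichlet form. The constants do not depend on the density, so we can take $n$
of macroscopic size at once, without truncating $h$. On the macroscopic side, we
compare this estimate for two block sizes. The large deviation lower bound then
forces the block averages to converge uniformly on level sets of the rate
function, which is what the contraction argument requires.

The dimension enters twice. On an interval, the partial sums of $v_x$ define a
bounded flow, and in one dimension a profile of finite energy is continuous. In
higher dimensions the result itself is expected to change: for the exclusion
process, occupation times and the empirical density deviate at different speeds
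\cite{lan92,cll04}.

We now describe earlier work and the ideas we borrow. The theorem, and the plan
of approximating the additive functional by a function of the empirical measure,
are due to Seo and Tsunoda. Occupation times were treated earlier by Landim
\cite{lan92} for the exclusion process and by Benois \cite{ben96} for
independent particles. Other local replacement estimates appear in
\cite{jls09,gj13,ajv18}. The Feynman--Kac method for super-exponential estimates
goes back to \cite{kov89}. Our Lemma \ref{lem:fk} is a version of the
moving-particle argument of \cite{lan92,ben96}, which \cite[Lemma 4.7]{st26}
applies to the particular observable $g(\eta(0))$. The role of \eqref{eq:intro}
is to make that argument work for every Lipschitz observable. At the level of
fluctuations, Gon\c{c}alves, Jara and Simon \cite{gjs17} avoided the spectral
gap by algebraic decompositions of polynomial observables.

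Our decomposition comes from Stein's equation for a birth-and-death chain
\cite{che75,bx01,er08}. The representation of its solution that we use, and the
comparison with the Stein kernel, are known \cite{ers20,dob15}. The final
contraction argument is a standard one in the theory of exponential
approximations \cite[Section 4.2.2]{dz98}, \cite{bj96}. We prove all of these
facts in the form we need. We are not aware of an earlier occurrence of
\eqref{eq:intro}.

Section \ref{sec:model} describes the model and states the results. Section
\ref{sec:rate} derives the formula for the rate function from the replacement
estimate. That estimate is proved in Section \ref{sec:replacement}, which does
not depend on Section \ref{sec:rate}. Section \ref{sec:proof} proves the large
deviation bounds.

The following conventions are used below.
\begin{itemize}
\item $\N:=\{0,1,\ldots\}$, $\R_+:=[0,\infty)$, $\T_N:=\Z/N\Z$ and $\T:=\R/\Z$.
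\item The configuration $\mf d_x$ has a single particle, located at $x$. For a
set of sites $\Lambda$, we put $\eta(\Lambda):=\sum_{x\in\Lambda}\eta(x)$.
\item A term containing the factor $g(0)=0$ is zero, even if its other factors
are undefined.
\item Constants $C,C_0,C_1$ depend only on $g$ and $h$. The value of $C$ may
vary between occurrences.
\item $\lan m,f\ran$ is the integral of $f$ against a measure or density $m$ on
$\T$.
\end{itemize}

\section{Model and results}\label{sec:model}

\subsection{Zero-range process}

Let $(\eta_t)_{t\ge0}$ be the Markov chain on $X_N:=\N^{\T_N}$ with generator
\begin{align*}
(L_Nf)(\eta):=\frac{N^2}{2}\sum_{x\in\T_N}\sum_{e=\pm1}g(\eta(x))
\left[f(\eta-\mf d_x+\mf d_{x+e})-f(\eta)\right].
\end{align*}
As in \cite{st26}, the rate $g:\N\to\R_+$ vanishes only at $0$ and satisfies
\begin{align}
&g^*:=\sup_{k\in\N}|g(k+1)-g(k)|<\infty, \tag{LG}\label{LG}\\
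&g(j)-g(i)\ge c_* \quad\text{whenever } j-i\ge k_0, \tag{M}\label{M}
\end{align}
for some $c_*>0$ and some integer $k_0\ge1$. It need not be monotone. Cutting
$[i,j]$ into $\lfloor (j-i)/k_0\rfloor$ pieces of length at least $k_0$ gives
\begin{align}\label{eq:growth}
g(j)-g(i)\ge\frac{c_*}{2k_0}(j-i)\quad\text{whenever } j-i\ge k_0 .
\end{align}
Hence, for some $c_0>0$,
\begin{align}\label{eq:linear}
c_0k\le g(k)\le g^*k,\qquad k\in\N .
\end{align}

Put $g(k)!:=g(1)\cdots g(k)$ and $g(0)!:=1$. By \eqref{eq:linear}, the series
$Z(\varphi):=\sum_{k\ge0}\varphi^k/g(k)!$ converges for every $\varphi$. For
$\rho\ge0$, let $\Phi(\rho)\ge0$ be the unique number for which the distribution
\begin{align*}
p_\rho(k):=\frac{1}{Z(\Phi(\rho))}\frac{\Phi(\rho)^k}{g(k)!},\qquad k\in\N,
\end{align*}
has mean $\rho$. The function $\Phi$ is an increasing homeomorphism of $\R_+$.
The distribution $p_\rho$ has exponential moments of all orders and satisfies
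\begin{align}\label{eq:balance}
g(k+1)p_\rho(k+1)=\Phi(\rho)p_\rho(k).
\end{align}
Summing over $k$ and using \eqref{eq:linear}, we get
$c_0\rho\le\Phi(\rho)\le g^*\rho$.

The product measure $\nu_\rho$ with marginals $p_\rho$ is reversible for $L_N$.
By \eqref{eq:balance},
\begin{align}\label{eq:cov}
\int g(\eta(x))f(\eta)\,\nu_\rho(d\eta)
=\Phi(\rho)\int f(\eta+\mf d_x)\,\nu_\rho(d\eta)
\end{align}
for every finitely supported $f:X_N\to\R$.

Fix $\alpha>0$ and $T>0$. We write $\bb P_\alpha^N$ and $\bb E_\alpha^N$ for
probability and expectation when $\eta_0$ has law $\nu_\alpha$.

\subsection{Large deviations for empirical measure}

Let $\mc M_+(\T)$ be the space of finite nonnegative measures on $\T$ with the
weak topology, and let $\Omega_T:=D([0,T],\mc M_+(\T))$ carry the Skorokhod
topology. The empirical measure
\begin{align*}
\pi_t^N:=\frac1N\sum_{x\in\T_N}\eta_t(x)\delta_{x/N}
\end{align*}
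defines a random element $\pi^N$ of $\Omega_T$, whose law we call
$\bb Q_\alpha^N$.

Let $\Omega_T^\ac$ consist of the paths with
$\pi_t(d\theta)=\rho(t,\theta)d\theta$ for all $t$. For such a path, write
$\rho_t:=\rho(t,\cdot)$ and set
\begin{align*}
\mc E(\pi)&:=\sup_{G\in C^{0,1}([0,T]\times\T)}
\int_0^T\lan\Phi(\rho_t),2\nabla G_t-G_t^2\ran\,dt,\\
\mc J_G(\pi)&:=\lan\rho_T,G_T\ran-\lan\rho_0,G_0\ran
-\int_0^T\Big\{\lan\rho_t,\partial_tG_t\ran
+\frac12\lan\Phi(\rho_t),\Delta G_t+(\nabla G_t)^2\ran\Big\}dt .
\end{align*}
If $\pi\in\Omega_T^\ac$ and $\mc E(\pi)<\infty$, define, with $0\log0:=0$,
\begin{align*}
I_\alpha(\pi):=\sup_{G\in C^{1,2}([0,T]\times\T)}\mc J_G(\pi)
+\int_\T\Big\{\rho_0\log\frac{\Phi(\rho_0)}{\Phi(\alpha)}
-\log\frac{Z(\Phi(\rho_0))}{Z(\Phi(\alpha))}\Big\}d\theta .
\end{align*}
For all other paths, $I_\alpha(\pi):=\infty$. We write
\begin{align*}
\Omega_T^{I_\alpha}:=\{\pi:I_\alpha(\pi)<\infty\},\qquad
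\mf K_M:=\{\pi:I_\alpha(\pi)\le M\}.
\end{align*}

The rate function of the additive functional is defined in terms of $I_\alpha$.
The following known theorem is the one result that we quote.

\begin{theorem}[\cite{bkl95,fg23,fgh25}]\label{thm:hydro}
Each set $\mf K_M$, $M<\infty$, is compact. For closed $\mf C\subset\Omega_T$
and open $\mf O\subset\Omega_T$,
\begin{align*}
\varlimsup_{N\to\infty}\frac1N\log\bb Q_\alpha^N(\mf C)\le-\inf_{\mf C}I_\alpha,
\qquad
\varliminf_{N\to\infty}\frac1N\log\bb Q_\alpha^N(\mf O)\ge-\inf_{\mf O}I_\alpha .
\end{align*}
\end{theorem}

The two bounds originate in \cite{bkl95}, and \cite{fg23,fgh25} show that they
match. The settings of these papers differ somewhat from ours; for instance,
\cite{fgh25} works on $\Z^d$ with nondecreasing $g$. The formulation above, on
the torus under \eqref{LG} and \eqref{M}, is the one that Seo and Tsunoda recall
from these papers and take as their starting point; see \cite[Section 2.2]{st26}
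for the adaptation. We start from the same point. Theorem \ref{thm:hydro}
concerns the weak topology, so it addresses neither of the two obstacles
described in the introduction. From the formula for $I_\alpha$ we use only that
paths of finite rate belong to $\Omega_T^\ac$ and have finite energy $\mc E$.

\subsection{Large deviations for additive functionals}

Let $h:\N^\Z\to\R$ be a local Lipschitz function. This means that, for some
finite set $A\subset\Z$ and some $\kappa<\infty$,
\begin{align*}
|h(\eta)-h(\xi)|\le\kappa\sum_{x\in A}|\eta(x)-\xi(x)|
\qquad\text{for all }\eta,\xi .
\end{align*}
For large $N$ we view $A$ as a subset of $\T_N$, and we set
\begin{align*}
\Gamma_h^N:=\int_0^Th(\eta_t)\,dt,\qquad H(\rho):=E_{\nu_\rho}[h].
\end{align*}
The function $H$ is Lipschitz. Indeed, it is continuous on $\R_+$, and for
$\rho>0$ differentiation gives
$H'(\rho)=\sum_{x\in A}{\rm Cov}_{\nu_\rho}(h,\eta(x))/{\rm Var}_{\nu_\rho}(\eta(x))$.
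Each ratio has absolute value at most $\kappa$. To see this, freeze the other
coordinates and use $2\,{\rm Cov}(\phi(Y),Y)=E[(\phi(Y)-\phi(Y'))(Y-Y')]$, where
$Y'$ is an independent copy of $Y$.

For $0<\e<1/2$, let $\iota_\e:=(2\e)^{-1}{\bf 1}_{[-\e,\e]}$ and
\begin{align*}
F_\e(\pi):=\int_0^TH(\lan\pi_t,\iota_\e\ran)\,dt,\qquad\pi\in\Omega_T .
\end{align*}
Following \cite{st26}, define for $a\in\R$
\begin{align}\label{eq:psi}
\psi_\e(a):=\inf\{I_\alpha(\pi):F_\e(\pi)=a\},\qquad
\psi(a):=\lim_{\delta\to0}\varliminf_{\e\to0}\inf_{|b-a|\le\delta}\psi_\e(b).
\end{align}
Our aim is to prove the following result, which is \cite[Theorem 2.2]{st26}.

\begin{theorem}\label{thm:main}
The function $\psi$ has compact level sets. For closed $B\subset\R$ and open
$O\subset\R$,
\begin{align*}
\varlimsup_{N\to\infty}\frac1N\log\bb P_\alpha^N(\Gamma_h^N\in B)
&\le-\inf_{B}\psi,\\
\varliminf_{N\to\infty}\frac1N\log\bb P_\alpha^N(\Gamma_h^N\in O)
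&\ge-\inf_{O}\psi .
\end{align*}
\end{theorem}

The choice $h(\eta)=\eta(0)$, for which $H(\rho)=\rho$, covers the occupation
time of the origin. Theorem \ref{thm:rate} below gives a simpler expression for
$\psi$. Both theorems rest on the next estimate.

\begin{theorem}\label{thm:replace}
For every $\beta>0$ there is a finite constant $K(\beta)$ such that, for all
$0<\e<1/2$,
\begin{align*}
\varlimsup_{N\to\infty}\frac1N\log\bb E_\alpha^N
\Big[\exp\big\{\beta N\,|\Gamma_h^N-F_\e(\pi^N)|\big\}\Big]\le K(\beta)\,\e .
\end{align*}
\end{theorem}

Let $\mf B_{\e,\delta}^N$ be the event $\{|\Gamma_h^N-F_\e(\pi^N)|>\delta\}$. By
Chebyshev's inequality, the upper limit of
$N^{-1}\log\bb P_\alpha^N(\mf B_{\e,\delta}^N)$ is at most
$K(\beta)\e-\beta\delta$. Letting $\e\to0$ and then $\beta\to\infty$, we obtain
\begin{align}\label{eq:superexp}
\lim_{\e\to0}\varlimsup_{N\to\infty}\frac1N
\log\bb P_\alpha^N(\mf B_{\e,\delta}^N)=-\infty
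\qquad\text{for every }\delta>0 .
\end{align}
This direct approximation is considered in \cite[Section 2.3]{st26} and set
aside there because $h$ is unbounded. Theorem \ref{thm:replace} shows that it is
valid.

\section{The rate function $\psi$}\label{sec:rate}

We first give a meaning to the density at the origin. Let
$\pi\in\Omega_T^{I_\alpha}$. Since $\mc E(\pi)<\infty$, the Riesz representation
theorem shows that the weak derivative $\nabla\Phi(\rho)$ is the product of
$\Phi(\rho)$ and an element of $L^2(\Phi(\rho)\,dt\,d\theta)$. As $\Phi(\rho)$
is integrable on $[0,T]\times\T$, so is $\nabla\Phi(\rho)$. For almost every
$t$, therefore, $\Phi(\rho_t)$ has an absolutely continuous version. The
corresponding version of $\rho_t$ is continuous and satisfies
\begin{align}\label{eq:sup}
c_0\max_{\theta\in\T}\rho(t,\theta)
\le\int_\T\big\{\Phi(\rho_t)+|\nabla\Phi(\rho_t)|\big\}\,d\theta ,
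\end{align}
where the right-hand side is integrable in $t$. Using this version, we define
\begin{align*}
F(\pi):=\int_0^TH(\rho(t,0))\,dt,\qquad\pi\in\Omega_T^{I_\alpha}.
\end{align*}
The goal of this section is the following formula, which is
\cite[Theorem 3.1]{st26}.

\begin{theorem}\label{thm:rate}
For every $a\in\R$,
\begin{align}\label{eq:var}
\psi(a)=\inf\big\{I_\alpha(\pi):\pi\in\Omega_T^{I_\alpha},\ F(\pi)=a\big\},
\end{align}
and the infimum is attained when it is finite. Moreover, $\psi$ has compact
level sets.
\end{theorem}

We need two lemmata. The first one is qualitative.

\begin{lemma}\label{lem:pointwise}
Let $\pi\in\Omega_T^{I_\alpha}$. Each map $F_\e:\Omega_T\to\R$ is continuous at
$\pi$, and $F_\e(\pi)\to F(\pi)$ as $\e\to0$.
\end{lemma}

\begin{proof}
If $\pi^k\to\pi$ in $\Omega_T$, then $\sup_{k,t}\pi_t^k(\T)<\infty$, and
$\pi_t^k\to\pi_t$ weakly for all but countably many $t$. For these $t$ we have
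$\lan\pi_t^k,\iota_\e\ran\to\lan\pi_t,\iota_\e\ran$, because $\pi_t$ has no atom
at $\pm\e$. Bounded convergence gives $F_\e(\pi^k)\to F_\e(\pi)$.

Next, $\lan\pi_t,\iota_\e\ran\to\rho(t,0)$ as $\e\to0$ whenever $\rho_t$ is
continuous. Since $H$ is Lipschitz, the second claim follows from \eqref{eq:sup}
by dominated convergence.
\end{proof}

The replacement estimate makes this convergence uniform.

\begin{lemma}\label{lem:uniform}
For every $M<\infty$, $F_\e\to F$ uniformly on $\mf K_M$ as $\e\to0$.
\end{lemma}

\begin{proof}
Fix $\beta>0$ and $\e,\e'\in(0,1/2)$, and put $D:=|F_\e-F_{\e'}|$. Comparing
both $F_\e(\pi^N)$ and $F_{\e'}(\pi^N)$ with $\Gamma_h^N$, we get from Theorem
\ref{thm:replace} and the Schwarz inequality
\begin{align*}
\varlimsup_{N\to\infty}\frac1N\log\bb E_\alpha^N\big[e^{\beta ND(\pi^N)}\big]
\le\frac{K(2\beta)}{2}(\e+\e').
\end{align*}
Let $\pi\in\mf K_M$ and $b<D(\pi)$. By Lemma \ref{lem:pointwise}, $D>b$ on an
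open neighborhood $\mf O$ of $\pi$, so the expectation is at least
$e^{\beta Nb}\,\bb Q_\alpha^N(\mf O)$. By the lower bound of Theorem
\ref{thm:hydro}, the left-hand side is thus at least $\beta b-M$. Letting
$b\uparrow D(\pi)$ and then $\e'\to0$, we find
\begin{align*}
\sup_{\pi\in\mf K_M}|F_\e(\pi)-F(\pi)|
\le\frac M\beta+\frac{K(2\beta)}{2\beta}\,\e .
\end{align*}
Now let $\e\to0$ and then $\beta\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Call the right-hand side of \eqref{eq:var} $\widehat\psi(a)$. By the two
lemmata, the restriction of $F$ to each compact set $\mf K_M$ is continuous.
Since $I_\alpha$ is lower semicontinuous, the infimum is attained when it is
finite. Hence $\{\widehat\psi\le M\}=F(\mf K_M)$, and this set is compact.

Let $B\subset\R$ be closed and let $M<\inf_B\widehat\psi$. The compact set
$F(\mf K_M)$ is disjoint from $B$. By Lemma \ref{lem:uniform}, there is
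$\delta>0$ such that
\begin{align}\label{eq:separate}
\dist(F_\e(\pi),B)>\delta\qquad
\text{for all $\pi\in\mf K_M$ and all sufficiently small $\e$.}
\end{align}
With $B=\{a\}$, this gives $\psi_\e(b)\ge M$ for $|b-a|\le\delta$ and small
$\e$. Thus $\psi(a)\ge M$, and so $\psi\ge\widehat\psi$.

Conversely, if $\pi\in\Omega_T^{I_\alpha}$ and $F(\pi)=a$, then $F_\e(\pi)\to a$
and $\psi_\e(F_\e(\pi))\le I_\alpha(\pi)$. Therefore $\psi(a)\le I_\alpha(\pi)$
by \eqref{eq:psi}, and so $\psi\le\widehat\psi$.
\end{proof}

\section{Proof of Theorem \ref{thm:replace}}\label{sec:replacement}

In this section, $\Lambda:=\{-\ell,\ldots,\ell\}$ is an interval containing $A$,
with $n:=2\ell+1\le N$ sites. The proof has two ingredients. The first is the
decomposition \eqref{eq:intro}.

\begin{proposition}\label{prop:decomp}
There are functions $v_x:X_N\to\R$, $x\in\Lambda$, with
\begin{align}\label{eq:v}
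\sum_{x\in\Lambda}v_x=0,\qquad\sum_{x\in\Lambda}|v_x|\le C_0,
\end{align}
such that $W(\eta):=\sum_{x\in\Lambda}g(\eta(x))\,v_x(\eta-\mf d_x)$ satisfies
\begin{align}\label{eq:decomp}
\Big|h(\eta)-H\Big(\frac{\eta(\Lambda)}{n}\Big)-W(\eta)\Big|
\le C\Big(\frac{\eta(A)}{n}+\frac{\eta(\Lambda)}{n^2}\Big)
\qquad\text{for all }\eta\in X_N .
\end{align}
\end{proposition}

For example, if $g(k)=k$ and $h(\eta)=\eta(0)$, then $v_x={\bf 1}\{x=0\}-1/n$
works with no error. The second ingredient bounds the time integral of $W$.

\begin{lemma}\label{lem:fk}
Let $W$ be as above and $C_1:=2g^*C_0^2$. For every $\gamma\in\R$,
\begin{align*}
\bb E_\alpha^N\Big[\exp\int_0^T
\big\{\gamma NW(\eta_t)-C_1\gamma^2\eta_t(\Lambda)\big\}\,dt\Big]\le1 .
\end{align*}
\end{lemma}

To construct the functions $v_x$, we solve Stein's equation at a single site.
The bounds must be uniform in the density, and this is where \eqref{LG} and
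\eqref{M} are used.

\begin{lemma}\label{lem:stein}
Let $\rho>0$. For every Lipschitz function $\phi:\N\to\R$, with mean $\bar\phi$
under $p_\rho$, there is a function $u^\phi:\N\to\R$ such that
\begin{align}\label{eq:stein}
g(k)u^\phi(k-1)-\Phi(\rho)u^\phi(k)=\phi(k)-\bar\phi,\qquad k\in\N,
\end{align}
and $|u^\phi|\le C\|\phi\|_\Lip$. The solution $w$ corresponding to $\phi(k)=k$
satisfies $1/g^*\le w\le C$. The constant $C$ does not depend on $\rho$.
\end{lemma}

\begin{proof}
Write $p:=p_\rho$ and $\varphi:=\Phi(\rho)$. Define $u^\phi$ by
\begin{align}\label{eq:solution}
\varphi\,p(k)\,u^\phi(k):=\sum_{j>k}p(j)[\phi(j)-\bar\phi]
=\sum_{i\le k<j}p(i)p(j)[\phi(j)-\phi(i)].
\end{align}
The two sums agree because the pairs with $i,j>k$ cancel. The first sum vanishes
for $k=-1$. Subtracting its values at $k-1$ and $k$ and using
\eqref{eq:balance} gives \eqref{eq:stein}.

The second sum shows that $|u^\phi|\le\|\phi\|_\Lip\,w$. For $\phi=g$, the terms
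of the first sum are $\varphi[p(j-1)-p(j)]$, so $u^g\equiv1$. Hence
$1\le g^*w$.

It remains to bound $w$ from above. By \eqref{eq:growth} and \eqref{LG},
\begin{align*}
j-i\le\frac{2k_0}{c_*}[g(j)-g(i)]+C\,{\bf 1}\{j-i<k_0\}\qquad\text{for } i<j .
\end{align*}
Inserting this in \eqref{eq:solution} and using $u^g\equiv1$, we obtain
\begin{align*}
w(k)\le\frac{2k_0}{c_*}+C\sum_{i\le k<j<i+k_0}\frac{p(i)p(j)}{\varphi\,p(k)} .
\end{align*}
This sum has at most $k_0^2$ terms. In each of them, put $m:=i+j-k\ge1$. By
\eqref{eq:balance}, \eqref{eq:linear} and $i\le k$,
\begin{align*}
\frac{p(i)p(j)}{\varphi\,p(k)}
=\frac{p(m)}{\varphi}\prod_{s=1}^{j-k}\frac{g(i+s)}{g(k+s)}
=\frac{p(m-1)}{g(m)}\prod_{s=1}^{j-k}\frac{g(i+s)}{g(k+s)}
\le\frac1{c_0}\Big(\frac{g^*}{c_0}\Big)^{k_0}.
\end{align*}
Thus $w\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decomp}]
Fix $\rho>0$ for the moment; no constant below depends on it. For $u:X_N\to\R$,
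write
\begin{align*}
(S_xu)(\eta):=g(\eta(x))\,u(\eta-\mf d_x)-\Phi(\rho)\,u(\eta).
\end{align*}
List the sites of $A$ as $x_1,\ldots,x_q$, and let
$h_i:=E_{\nu_\rho}[h\,|\,\eta(x_1),\ldots,\eta(x_i)]$, so that $h_0=H(\rho)$ and
$h_q=h$. As a function of $\eta(x_i)$, $h_i$ is $\kappa$-Lipschitz and has mean
$h_{i-1}$. Lemma \ref{lem:stein}, applied in this variable with the others
frozen, gives a function $u_{x_i}$ with $S_{x_i}u_{x_i}=h_i-h_{i-1}$. It depends
only on the coordinates in $A$, and $|u_{x_i}|\le C$. Set $u_x:=0$ for
$x\in\Lambda\setminus A$, and $w_x(\eta):=w(\eta(x))$ for $x\in\Lambda$. Then
\begin{align}\label{eq:two}
\sum_{x\in\Lambda}S_xu_x=h-H(\rho),\qquad
\sum_{x\in\Lambda}S_xw_x=\eta(\Lambda)-n\rho .
\end{align}

The second expression vanishes when $\rho$ is the block density. We therefore
subtract from $u_x$ the multiple of $w_x$ that makes the sum over $x$ zero:
\begin{align*}
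\lambda:=\frac{\sum_{x\in\Lambda}u_x}{\sum_{x\in\Lambda}w_x},\qquad
v_x^\rho:=u_x-\lambda w_x .
\end{align*}
Then $\sum_xv_x^\rho=0$ and $\sum_x|v_x^\rho|\le2\sum_x|u_x|\le C_0$.

The numerator of $\lambda$ is bounded and depends only on the coordinates in
$A$. The denominator is at least $n/g^*$, and it changes by at most $C$ when one
particle is removed. Therefore, if $\eta(x)\ge1$,
\begin{align}\label{eq:lambda}
|\lambda(\eta-\mf d_x)-\lambda(\eta)|\le
\begin{cases}
C/n, & x\in A,\\
C/n^2, & x\in\Lambda\setminus A.
\end{cases}
\end{align}

Since $\sum_xv_x^\rho=0$, we have
$\sum_x(S_xv_x^\rho)(\eta)=\sum_xg(\eta(x))v_x^\rho(\eta-\mf d_x)$. Moreover,
\begin{align*}
S_x(\lambda w_x)(\eta)=\lambda(\eta)(S_xw_x)(\eta)
+g(\eta(x))\,w(\eta(x)-1)\,[\lambda(\eta-\mf d_x)-\lambda(\eta)].
\end{align*}
Summing $S_xu_x=S_xv_x^\rho+S_x(\lambda w_x)$ over $x$ and using
\eqref{eq:two}, we arrive at the identity
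\begin{equation}\label{eq:identity}
\begin{split}
h(\eta)-H(\rho)
&=\sum_{x\in\Lambda}g(\eta(x))\,v_x^\rho(\eta-\mf d_x)
+\lambda(\eta)\,[\eta(\Lambda)-n\rho]\\
&\quad+\sum_{x\in\Lambda}g(\eta(x))\,w(\eta(x)-1)\,
[\lambda(\eta-\mf d_x)-\lambda(\eta)],
\end{split}
\end{equation}
valid for every $\rho>0$ and every $\eta$. By \eqref{eq:linear} and
\eqref{eq:lambda}, the last sum is bounded in absolute value by the right-hand
side of \eqref{eq:decomp}.

Finally, define
\begin{align*}
v_x(\xi):=v_x^\rho(\xi)\quad\text{with}\quad\rho=\frac{\xi(\Lambda)+1}{n},
\qquad\xi\in X_N .
\end{align*}
These functions satisfy \eqref{eq:v}. If $\eta(\Lambda)\ge1$, apply
\eqref{eq:identity} with $\rho=\eta(\Lambda)/n$. The first sum is then $W(\eta)$
and the term after it vanishes, which proves \eqref{eq:decomp}. If
$\eta(\Lambda)=0$, then $h(\eta)=H(0)$ and $W(\eta)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fk}]
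Let $f:X_N\to\R$ have finite support, and put $f_x(\eta):=f(\eta+\mf d_x)$. By
reversibility and \eqref{eq:cov},
\begin{align*}
\int f(-L_Nf)\,d\nu_\alpha
=\frac{N^2\Phi(\alpha)}{2}\sum_{x\in\T_N}\int(f_x-f_{x+1})^2\,d\nu_\alpha .
\end{align*}
Let $V_x:=\sum_{y=-\ell}^xv_y$. By \eqref{eq:v}, $|V_x|\le C_0$ and $V_\ell=0$.
Using \eqref{eq:cov} and summing by parts, we get
\begin{align*}
\int Wf^2\,d\nu_\alpha
=\Phi(\alpha)\sum_{x=-\ell}^{\ell}\int v_xf_x^2\,d\nu_\alpha
=\Phi(\alpha)\sum_{x=-\ell}^{\ell-1}\int V_x(f_x^2-f_{x+1}^2)\,d\nu_\alpha .
\end{align*}
Young's inequality gives
\begin{align*}
\gamma NV_x(f_x^2-f_{x+1}^2)
\le\frac{N^2}{2}(f_x-f_{x+1})^2+\gamma^2C_0^2(f_x^2+f_{x+1}^2).
\end{align*}
Also, $\Phi(\alpha)\int f_x^2\,d\nu_\alpha\le g^*\int\eta(x)f^2\,d\nu_\alpha$ by
\eqref{eq:cov} and \eqref{eq:linear}. Consequently, the function
$Q(\eta):=\gamma NW(\eta)-C_1\gamma^2\eta(\Lambda)$ satisfies
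\begin{align*}
\int Qf^2\,d\nu_\alpha\le\int f(-L_Nf)\,d\nu_\alpha .
\end{align*}

Each set $\Sigma_j:=\{\eta:\eta(\T_N)=j\}$ is finite and is preserved by the
dynamics. We have shown that the symmetric operator $L_N+Q$ on
$L^2(\Sigma_j,\nu_\alpha)$ is nonpositive. By the Feynman--Kac formula,
\begin{align*}
\bb E_\alpha^N\Big[e^{\int_0^TQ(\eta_t)dt}\,{\bf 1}\{\eta_0\in\Sigma_j\}\Big]
=\int_{\Sigma_j}e^{T(L_N+Q)}1\,d\nu_\alpha\le\nu_\alpha(\Sigma_j).
\end{align*}
Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:replace}]
Fix $\beta$ and $\e$, and take $\ell:=\lfloor\e N\rfloor$. Let $N$ be so large
that $A\subset\Lambda$ and $\e N\ge1$. Then $\e N\le n\le N$ and
$|n-2\e N|\le1$, and
\begin{align*}
\lan\pi_t^N,\iota_\e\ran=\frac{\eta_t(\Lambda)}{2\e N}.
\end{align*}
Since $H$ is Lipschitz, Proposition \ref{prop:decomp} yields
\begin{align*}
\Gamma_h^N-F_\e(\pi^N)=\int_0^T(W+r)(\eta_t)\,dt,\qquad
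|r(\eta)|\le C\Big(\frac{\eta(A)}{\e N}+\frac{\eta(\Lambda)}{(\e N)^2}\Big).
\end{align*}
With this value of $C$, set
\begin{align*}
U(\eta):=(4C_1\beta^2+1)\,\eta(\Lambda)+\frac{2C\beta}{\e}\,\eta(A).
\end{align*}
For $N\ge2C\beta/\e^2$ and either choice of sign,
\begin{align*}
\pm\beta N(W+r)\le
\frac12\big\{\pm2\beta NW-4C_1\beta^2\eta(\Lambda)\big\}+\frac12U .
\end{align*}
Apply the Schwarz inequality and Lemma \ref{lem:fk} with $\gamma=\pm2\beta$, and
then Jensen's inequality in time and stationarity. This gives
\begin{align*}
\bb E_\alpha^N\Big[e^{\pm\beta N(\Gamma_h^N-F_\e(\pi^N))}\Big]
\le\bb E_\alpha^N\Big[e^{\int_0^TU(\eta_t)dt}\Big]^{1/2}
\le E_{\nu_\alpha}\big[e^{TU}\big]^{1/2}.
\end{align*}
The last expectation factorizes over the sites of $\Lambda$. The sites of $A$
contribute a finite factor independent of $N$. Each of the other $n-|A|$ sites
contributes $e^{K(\beta)}$, where
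\begin{align*}
K(\beta):=\log E_{\nu_\alpha}\big[e^{T(4C_1\beta^2+1)\eta(0)}\big]<\infty .
\end{align*}
Since $n/N\to2\e$ and $e^{|y|}\le e^y+e^{-y}$, the theorem follows.
\end{proof}

\section{Proof of the additive functional LDP}\label{sec:proof}

By Theorem \ref{thm:rate}, $\psi$ has compact level sets. It remains to prove
the two bounds.

\begin{proof}[Proof of the lower bound of Theorem \ref{thm:main}]
Let $O$ be open and let $a\in O$ with $\psi(a)<\infty$. By Theorem
\ref{thm:rate}, there is a path $\pi$ with $F(\pi)=a$ and
$I_\alpha(\pi)=\psi(a)$. Choose $\delta>0$ with
$[a-2\delta,a+2\delta]\subset O$. By Lemma \ref{lem:pointwise} and
\eqref{eq:superexp}, we can fix $\e$ such that $|F_\e(\pi)-a|<\delta$ and
\begin{align*}
\varlimsup_{N\to\infty}\frac1N\log\bb P_\alpha^N(\mf B_{\e,\delta}^N)<-\psi(a).
\end{align*}
As $F_\e$ is continuous at $\pi$, we have $|F_\e-a|<\delta$ on an open
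neighborhood $\mf O$ of $\pi$. Therefore
\begin{align*}
\bb P_\alpha^N(\Gamma_h^N\in O)
\ge\bb Q_\alpha^N(\mf O)-\bb P_\alpha^N(\mf B_{\e,\delta}^N).
\end{align*}
By Theorem \ref{thm:hydro}, the first term on the right is at least
$e^{-N\psi(a)-o(N)}$, and the second is exponentially smaller. Thus
$\varliminf_NN^{-1}\log\bb P_\alpha^N(\Gamma_h^N\in O)\ge-\psi(a)$. Taking the
supremum over $a\in O$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of the upper bound of Theorem \ref{thm:main}]
Let $B$ be closed and let $M<\inf_B\psi$. Take $\delta$ from
\eqref{eq:separate}. By \eqref{eq:superexp}, we can fix $\e$ so small that
\eqref{eq:separate} holds and
\begin{align*}
\varlimsup_{N\to\infty}\frac1N\log\bb P_\alpha^N(\mf B_{\e,\delta}^N)\le-M .
\end{align*}
Let $\mf C$ be the closure of $\{\pi\in\Omega_T:\dist(F_\e(\pi),B)\le\delta\}$.
Then
\begin{align*}
\bb P_\alpha^N(\Gamma_h^N\in B)
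\le\bb Q_\alpha^N(\mf C)+\bb P_\alpha^N(\mf B_{\e,\delta}^N).
\end{align*}
Since $F_\e$ is continuous at every point of $\mf K_M$, \eqref{eq:separate}
shows that $\mf C$ does not meet $\mf K_M$. Hence $\inf_{\mf C}I_\alpha\ge M$,
and Theorem \ref{thm:hydro} gives
$\varlimsup_NN^{-1}\log\bb P_\alpha^N(\Gamma_h^N\in B)\le-M$. Letting
$M\uparrow\inf_B\psi$ completes the proof.
\end{proof}

\end{document}
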